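\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Exp}{\mathbf E}
\newcommand{\bn}{\mathbf n}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Tam}{Tam}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fr}{Fr}

\title{Tamagawa numbers of random hyperelliptic curves}
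\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{11G20 (Primary), 11G10, 11S05, 11F11 (Secondary).
Keywords: Hyperelliptic curves, Tamagawa numbers, local densities, MacLane valuations.}

\begin{document}

\begin{abstract}
Let $K$ be a local field with residue field of odd order $q$, and let $f$ be a random monic polynomial of degree $2g+1$ over its ring of integers. We prove that each reduction type of the curve $y^2=f(x)$ has a probability given by one rational function of $q$, wild residue characteristics included. For the Tamagawa number of the Jacobian the same statement holds if and only if $g\le 6$. The obstruction is the cusp form $\eta(2z)^{12}$. We also obtain the distribution and all moments of Tamagawa products over $\Q$, in every genus.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study how reduction types and Tamagawa numbers are distributed among hyperelliptic curves of a fixed genus with a rational Weierstrass point. Tamagawa numbers enter the Birch and Swinnerton-Dyer formula at the bad primes, so a statistical form of that formula needs their distribution.

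\subsection{Overview}
For elliptic curves one can run Tate's algorithm on a random equation. In this way Cremona and Sadek \cite{CS} showed that the probability of each Kodaira type over $\Z_p$ is one rational function of $p$, even at the wild primes. Griffin, Ono and Tsai \cite{GOT} found the distribution and the average of Tamagawa products over $\Q$. The problem is to decide what remains true in genus $g\ge2$, where a case-by-case analysis is no longer possible. Our answer is the following.

\emph{Over local fields with residue field of odd order $q$, the probabilities of the reduction types are rational functions of $q$ in every genus. The probabilities of the Tamagawa numbers are all rational functions of $q$ exactly when $g\le6$.}

The proof treats the MacLane valuations attached to a random polynomial as a branching process. Its transition probabilities only involve counting polynomials over finite fields, so wild ramification has no effect on them. Tamagawa numbers also depend on certain signs, and these lead to character sums.

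\subsection{Main result}
Fix $g\ge1$ and set $n=2g+1$. Let $K$ be a non-archimedean local field with ring of integers $O$, uniformiser $\pi$, valuation $v$ and residue field $k$ of order $q$. Write $\Prob_K$ for the Haar probability measure on monic $f\in O[x]$ of degree $n$, and $\Exp_K$ for the expectation. Almost surely $f$ is separable and defines a curve $C:y^2=f(x)$ of genus $g$. Let $J$ be its Jacobian.

\begin{defn}
The \emph{reduction type} of $C$ is the dual graph of the special fibre of its minimal regular model with strict normal crossings over $K^{nr}$, each vertex being labelled by its multiplicity and genus. The \emph{Tamagawa number} is $c=|\Phi(k)|$, where $\Phi$ is the component group of the N\'eron model of $J$.
\end{defn}

\begin{defn}
A quantity depending on $K$ is \emph{uniformly rational} if there is one rational function with coefficients in $\Q$ whose value at $q$ equals that quantity, for every $K$ with $q$ odd.
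\end{defn}

\begin{thm}[Local distribution]\label{thm:local}
Let $g\ge1$.
\begin{enumerate}[label=(\arabic*)]
\item The probability of each reduction type is uniformly rational.
\item For $q$ odd and $M\ge1$, the probability $\Prob_K(c=M)$ depends only on $g$, $M$ and $q$.
\item If $g\le6$, then $\Prob_K(c=M)$ and $\Exp_K(c^s)$ are uniformly rational for all integers $M,s\ge1$.
\item If $g\ge7$ and $\ell$ is a sufficiently large prime, then no rational function of $p$ agrees with $\Prob_{\Q_p}(c=\ell^{g-1})$ for all large primes $p$.
\end{enumerate}
\end{thm}

The probabilities themselves are given by Propositions \ref{prop:product} and \ref{prop:tamagawa}. We do not treat equations of even degree, and we make no rationality claim in residue characteristic $2$. The next theorem includes the prime $2$.

\begin{thm}[Global distribution]\label{thm:global}
Order the separable polynomials $f=x^n+a_1x^{n-1}+\dots+a_n\in\Z[x]$ by the height $\max|a_i|^{1/i}$. Let $\Tam(f)=\prod_pc_p$ be the product of the Tamagawa numbers of $J$ at all primes. Then the set of $f$ with $\Tam(f)=M$ has a density $\rho(M)$, and
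\[\sum_{M\ge1}\rho(M)M^{s}=\prod_p\Exp_{\Q_p}(c^s).\]
For every real $s\ge0$ this product converges and equals the average of $\Tam(f)^s$.
\end{thm}

\subsection{Example}\label{subsec:example}
Let $g=2$. Consider the polynomials $f=(x-a)^5+\sum_{i<5}b_i(x-a)^i$ with
\[v(b_0)=2,\qquad v(b_1),v(b_2)\ge2,\qquad v(b_3),v(b_4)\ge1.\]
They have measure $(q-1)q^{-8}$. Proposition \ref{prop:tamagawa} gives $c=5$ if $b_0$ is a square and $c=1$ otherwise. Nothing changes when $5\mid q$, although the roots of $f$ are then wildly ramified.

Now let $g=7$ and $K=\Q_p$, with $p$ odd. Let $\gamma_p$ be the $p$-th Fourier coefficient of $\eta(2z)^{12}$, the newform of weight $6$ and level $4$. The probability that the singularities of $y^2=\bar f(x)$ are exactly six rational split nodes equals
\[(\text{a Laurent polynomial in }p)-\frac{(p-1)\,\gamma_p}{3072\,p^{14}}.\]
The point of Theorem \ref{thm:local}(4) is that this term is not cancelled by the other curves with the same Tamagawa number.

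\subsection{Related works of other authors}
The closest results are those of \cite{CS} and \cite{GOT}, in genus $1$. We do not know of earlier results on these distributions in higher genus.

Much is known about a single curve. Semistable hyperelliptic curves are described by clusters in \cite{DDMM}, and their Tamagawa numbers are computed in \cite{Bet}. Bosch and Liu \cite{BL}, and recently T.\ Dokchitser \cite{Dok}, express the Tamagawa number of a Jacobian through a regular model. The latter work also discusses its dependence on the lengths of chains. Proposition \ref{prop:tamagawa} is a formula of this kind, adapted to double covers.

Muselli \cite{Mus} arranges the roots of $f$ by the valuations of MacLane \cite{Mac}, and reads a regular model from the resulting picture and its residual polynomials. The trees of \S\ref{sec:trees} are a variant of that picture. We construct the model itself as a double cover of a blown-up line, as in \cite{OS}.

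Uniformity in $p$ for the roots and splitting types of random polynomials is studied in \cite{DD}, \cite{BCFG} and \cite{AWY}. Sums like those of \S\ref{sec:sums} are used by Bergstr\"om \cite{Ber} to count pointed hyperelliptic curves. The occurrence of cusp forms in moments of Frobenius traces goes back to Birch \cite{Bir}, and the case of $\eta(2z)^{12}$ is treated by Ahlgren \cite{Ahl}.

\section{Models of the projective line}

In \S\S2--5 we assume that $q$ is odd.

\begin{defn}
A \emph{model} is a scheme $\cX$ obtained from $\mathbb P^1_O$ by finitely many blow-ups of closed points lying above $\mathbb A^1_k$. Denote by $\cZ$ its reduced special fibre, by $\mathcal I$ the ideal sheaf of $\cZ$, and by $E_*$ the strict transform of $\mathbb P^1_k$.
\end{defn}

The curve $\cZ$ is a tree of projective lines over finite extensions of $k$, with strict normal crossings. Up to scaling, the order of vanishing along a component $E$ is a MacLane valuation of $K(x)$. Write $\nu_E$ for its value at $f$. Away from infinity, $f$ is a section of $\mathcal L=\cO(-\sum\nu_EE)$.

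\begin{defn}
The \emph{leading part} of $f$ on $\cX$ consists of the integers $\nu_E$ and the section $f|_{\cZ}$ of $\mathcal L|_{\cZ}$.
\end{defn}

The leading part has finitely many zeros. It determines the leading part on every model dominated by $\cX$.

\begin{prop}\label{prop:markov}
Fix a model $\cX$, and condition on a leading part of positive probability. For each of its zeros $P$ choose a Haar random $\epsilon_P\in1+\mathcal I\hat\cO_P$, independently of one another and of $f$. Then the germs $\epsilon_Pf$ are independent, and each is Haar distributed in the coset of $\mathcal I\hat{\mathcal L}_P$ given by the leading part.
\end{prop}

\begin{proof}
We use the following criterion, which is clear by induction. Let $M_1\supset M_2\supset\cdots$ be compact abelian groups with trivial intersection. A random element of a coset of $M_1$ is Haar distributed if, for all $j$, its law modulo $M_{j+1}$ is invariant under $M_j$.

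First let $\cX=\mathbb P^1_O$ and $M_j=\prod_P\pi^j\hat\cO_P$. Replace $f$ by $f+\pi^jh$ with $\deg h<n$, and $\epsilon_P$ by $\epsilon_P(1+\pi^jw_P)$. This preserves the measure. Modulo $M_{j+1}$ it translates $(\epsilon_Pf)_P$ by $\pi^j(h+w_P\bar f)_P$. Every class in $M_j/M_{j+1}$ has this form, because polynomials of degree $<n$ surject onto $k[x]/(\bar f)$.

Now assume the statement for $\cX$ and blow up a point $P$. If $P$ is not a zero, there is no new information and no new zero. Otherwise trivialise $\mathcal L$ at $P$ and set $\phi=\epsilon_Pf$. Let $\fm$ be the maximal ideal of $\hat\cO_P$, and let $\zeta$ be a local equation of $\cZ$, of order $b\in\{1,2\}$. The new leading part adds the order $m\ge1$ and the initial form $F$ of $\phi$, and these do not depend on $\epsilon_P$. Given them, $\phi$ is Haar distributed in a coset $\phi_0+I_1$, where
\[I_j=(\zeta)\cap\fm^{m+j}=\zeta\fm^{m+j-b},\]
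and it is still independent of the other germs.

The new zeros $P'$ are the zeros of $F$ on the exceptional line. Set $M_j=\prod_{P'}I_j\hat\cO_{P'}$. As $\epsilon_P$ can be absorbed in the $\epsilon_{P'}$, we must show that $(\epsilon_{P'}\phi)_{P'}$ is Haar distributed in $\phi_0+M_1$. Replace $\phi$ by $\phi+h$ with $h\in I_j$, and $\epsilon_{P'}$ by $\epsilon_{P'}(1+w_{P'})$ with $w_{P'}\in\zeta(\fm\hat\cO_{P'})^{j-b}$. Modulo $M_{j+1}$ this is the translation by $(h+w_{P'}\phi_0)_{P'}$.

The group $M_j/M_{j+1}$ is the product of the completed stalks of $\cO_{\mathbb P^1}(m+j-b)$ at the $P'$. The elements $w_{P'}\phi_0$ give all multiples of $F$. The elements $h$ give all forms of degree $m+j-b\ge m-1$, and these surject onto the sections over the length $m$ scheme $\{F=0\}$. So the criterion applies.
\end{proof}

\section{MacLane trees}\label{sec:trees}

\subsection{Residual polynomials}
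We write $\chi$ for the quadratic character of any finite field of odd order.

\begin{defn}
A \emph{site} is a zero $P$ of the leading part, of order $m\ge2$, which lies on only one component $E$ of $\cZ$. Its \emph{degree} is $d=[k(P):k]$. Set $Q=q^d$ and $\nu=\nu_E$. Choose parameters $t,z$ at $P$ with $E=\{t=0\}$, and write
\[f=t^\nu\phi,\qquad \phi\equiv uz^m \bmod (t,z^{m+1}),\qquad u\in k(P)^\times.\]
The site is \emph{even} if $m$ and $\nu$ are even, and then its \emph{sign} is $\chi(u)$. At the other sites we rescale $t$ or $z$ so that $\chi(u)=1$.
\end{defn}

Expand $\phi=\sum[a_{ij}]z^it^j$ with Teichm\"uller digits $a_{ij}\in k(P)$. Starting from $(m,0)$, follow the Newton polygon of $\phi$ to the left along its edges of slope $-\lambda$ with $\lambda<1$. If the vertical axis has not been reached, continue to it with slope $-1$. Call the resulting polygon $\Pi$. For each $m$ there are finitely many possibilities.

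Let $V_s=(i_s,j_s)$, for $0\le s\le r$, be the vertices of $\Pi$, with $V_0=(m,0)$. Let $-\lambda_s=-h_s/e_s$ be the slope of the edge from $V_{s-1}$ to $V_s$, in lowest terms. The terms of $f$ along this edge can be written as
\begin{equation}\label{eq:initial}
u_{s-1}\,z^{i_s}t^{j_s+\nu}R_s(X),\qquad X=z^{e_s}/t^{h_s},
\end{equation}
where $u_0=u$, $u_s=u_{s-1}R_s(0)$, and the \emph{residual polynomial} $R_s\in k(P)[X]$ is monic. We have $\sum e_s\deg R_s=m$, and $R_s(0)\ne0$ if $\lambda_s<1$.

\begin{lem}\label{lem:step}
Condition on the leading part. Each possible value of $(\Pi,R_1,\dots,R_r)$ at $P$ has probability $Q^{-\kappa}$, where $\kappa$ is the number of lattice points $(i,j)$ with $0\le i<m$ and $j\ge1$ on or below $\Pi$. Different sites are independent.
\end{lem}

\begin{proof}
Multiplication by $\epsilon_P$ does not change these data. So by Proposition \ref{prop:markov} we may take the digits $a_{ij}$ with $j\ge1$, at all sites, to be independent and uniform. The data prescribe exactly $\kappa$ of them.
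\end{proof}

\subsection{Trees}
Call a site \emph{idle} if $\Pi$ is a single edge of slope $-1$ and $R_1=(X-a)^m$ for some $a$. This has probability $Q^{1-m(m+1)/2}$.

At an idle site we blow up $P$ once. At any other site we blow up $P$ and then crossing points, so as to obtain a chain of components $E_\lambda$ indexed by the Farey fractions $\lambda=h/e\in(0,1]$ with $e\le m$. Here $t$ and $z$ vanish along $E_\lambda$ to orders $e$ and $h$. The coordinate $X=z^e/t^h$ on $E_\lambda$ equals $\infty$ at the previous component, and $0$ at the next one if $\lambda<1$.

The initial form of $f$ along $E_{\lambda_s}$ is \eqref{eq:initial}. Along every other $E_\lambda$ it is the monomial $u_sz^{i_s}t^{j_s+\nu}$ of a vertex. Hence the new zeros are the roots of the $R_s$, and none is a crossing point. The multiple irreducible factors of the $R_s$ are new sites, the \emph{children} of $P$. They have smaller $m$ unless $P$ is idle.

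We start on $E_*$ with the residual polynomial $\bar f$. We regard this as a step with $d=1$, $\lambda=1$, $u=1$ and $\kappa=n$. We then perform a step at every site that appears. For separable $f$ the process stops, as a reduced curve has only finitely many infinitely near singular points.

Call a vertex $V_s$ \emph{even} if $i_s$ and $j_s+\nu$ are even. Its \emph{sign} is then $\chi(u_s)$, except that the left end of an edge of slope $-1$ is given no sign. Call a component $E$ \emph{even} or \emph{odd} according to the parity of $\nu_E$. On an even component, $f$ defines a class $f_E\in k(E)^\times/k(E)^{\times2}$. For $E=E_{\lambda_s}$, formula \eqref{eq:initial} gives
\begin{equation}\label{eq:class}
f_E=u_{s-1}X^{\alpha}B(X).
\end{equation}
Here $B$ is the product of the irreducible factors of $R_s$ of odd multiplicity, and $\alpha$ is $0$ if $V_s$ is even and $1$ otherwise. Note that $\alpha=0$ when $\lambda_s=1$. The sign of an even child with root $\xi$ is the quadratic character of $f_E(\xi)$ in its residue field.

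\begin{defn}
Order the multiple factors of each residual polynomial uniformly at random. The \emph{tree} of $f$ records, for each step:
\begin{enumerate}[label=(\roman*)]
\item the polygon $\Pi$;
\item for each residual polynomial, the ordered list of the degrees and multiplicities of its multiple factors;
\item for each residual polynomial on an odd component, the number of its simple factors;
\item the signs of the even vertices and of the even children.
\end{enumerate}
The \emph{unsigned tree} omits (iv).
\end{defn}

\begin{prop}\label{prop:product}
The probability of a tree $T$ is
\[\Prob(T)=\frac1{\omega}\prod_{\mathrm{steps}}Q^{-\kappa}N,\]
where $\omega$ is the total number of orderings, and $N$ counts the tuples $(R_s)$ over $\F_Q$, with ordered multiple factors, that produce the recorded data. The same formula holds for unsigned trees, and there each $N$ is a polynomial in $Q$.
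\end{prop}

\begin{proof}
Each blow-up is chosen from the current leading part, so Lemma \ref{lem:step} applies at each step in turn. Without signs, $N$ counts choices of distinct monic irreducible polynomials of given degrees.
\end{proof}

\begin{nt}
Set $\codim T=\sum d(\kappa-\varrho)$, summed over all steps, where $\varrho$ is the sum over $s$ of the number of distinct roots of $R_s$ in $\bar k$.
\end{nt}

A \emph{run} is a maximal sequence of consecutive idle sites. Call a tree \emph{reduced} if all its runs have length at most $9$, and call its runs of length $8$ or $9$ \emph{long}. For a given $g$ there are finitely many reduced trees. If $T$ is reduced with $w$ long runs and $\bn\in\N^w$, let $T(\bn)$ be the tree with $2n_i$ more sites in the $i$-th long run. Every tree has this form in exactly one way. Two idle steps preserve $d$, $m$, the sign and the parity of $\nu$. Therefore
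\begin{equation}\label{eq:family}
\Prob(T(\bn))=q^{-\mathbf a\cdot\bn}\,\Prob(T),\qquad \codim T(\bn)=\codim T+\mathbf a\cdot\bn,
\end{equation}
where $a_i=d(m^2+m-2)>0$ is computed on the $i$-th long run.

\section{Regular models and Tamagawa numbers}

On the last model of \S\ref{sec:trees} the divisor of $\pi f$ has strict normal crossings. Blow up the points where two components of odd order in $\operatorname{div}f$ meet, and call the result $\cX$. The odd part of $\operatorname{div}f$ is now regular. So the normalisation $\varphi:\cY\to\cX$ in $K(C)$ is a regular model of $C$ with strict normal crossings.

\begin{defn}
We divide the components $E$ of $\cZ$ into four kinds:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Kind & Condition & $\varphi^*E$\\
\hline
odd & $\nu_E$ odd & twice a copy of $E$\\
split & $f_E=1$ & two disjoint copies of $E$\\
inert & $f_E\ne1$ constant & $E$ over a quadratic extension\\
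branched & $f_E$ not constant & a ramified double cover of $E$\\
\hline
\end{tabular}
\end{center}
\end{defn}

The tree determines the intersection matrix of $\cZ$ and, by \eqref{eq:initial} and \eqref{eq:class}, the kind of each component. Indeed, a constant class $f_E$ is given by the sign of an even vertex. Signs only distinguish split from inert. So, by Riemann--Hurwitz, the unsigned tree determines the labelled dual graph of $\cY_{\bar k}$ and hence the reduction type.

\begin{prop}\label{prop:tamagawa}
Let $n_{\rm br}$ and $n_{\rm odd}$ be the numbers of branched and odd components other than $E_*$. Let $E_1,\dots,E_r$ be the split components, with constant fields of degrees $d_i$ over $k$. Then
\[c=2^{\,n_{\rm br}-n_{\rm odd}}\;\frac{\det(-E_i\cdot E_j)_{i,j\le r}}{d_1\cdots d_r},\]
where intersection numbers are taken over $k$.
\end{prop}

\begin{proof}
As $n$ is odd, $\varphi^*E_*$ is geometrically irreducible of multiplicity $1$. Let $\Lambda$ be the free abelian group on the other components of $\cY_{\bar k}$. By Raynaud's description of $\Phi$ (\cite[Theorem 9.6.1]{BLR}, \cite[Theorem 1.1]{BL}), the intersection form gives a Galois-equivariant exact sequence
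\[0\to\Lambda\to\Lambda^\vee\to\Phi(\bar k)\to0.\]
It stays exact on invariants, because a permutation module has trivial $H^1$. So $c$ is the discriminant of the lattice $\Lambda_k$ spanned by the corresponding components over $k$, divided by the product of the degrees of their constant fields.

Let $n_{\rm in}$ be the number of inert components and $n_{\rm tot}=n_{\rm odd}+n_{\rm br}+n_{\rm in}+r$. Let $\mathfrak d$ be the product of the degrees of the constant fields of all $E\ne E_*$. The lattice spanned by these $E$ has discriminant $\mathfrak d$, since $\cX$ is an iterated blow-up. So the classes $\varphi^*E$ have discriminant $2^{n_{\rm tot}}\mathfrak d$.

The split components form a forest. We can therefore label their lifts $E_i^\pm$ so that the classes $E_i^+-E_i^-$ have Gram matrix $(2E_i\cdot E_j)$. They are orthogonal to the $\varphi^*E$, and together with them they span a sublattice of index $2^{n_{\rm odd}+r}$ in $\Lambda_k$. Hence
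\[\operatorname{disc}\Lambda_k=2^{n_{\rm tot}-2n_{\rm odd}-r}\,\mathfrak d\,\det(-E_i\cdot E_j).\]
Divide by $2^{n_{\rm in}}\mathfrak d\,d_1\cdots d_r$ to conclude.
\end{proof}

\begin{exa}\label{exa:node}
Since $E_*$ is branched, $c$ is a product over the multiple factors of $\bar f$. A site with $m=2$ on $E_*$ gives $i\ge0$ idle steps, followed by a step with $\lambda=1/2$ or $\lambda=1$. It is a node of thickness $2i+1$ or $2i+2$ respectively. Its factor in $c$ is the thickness if the sign is $+1$, and is at most $2$ otherwise. The thickness equals $\ell$ with probability $(Q-1)Q^{-\ell}$.
\end{exa}

\begin{prop}\label{prop:family}
Let $T$ be a reduced tree with $w$ long runs.
\begin{enumerate}[label=(\arabic*)]
\item There are integers $l_i>0$ and constants $w_S\ge0$ such that
\[c(T(\bn))=\sum_{S\subseteq\{1,\dots,w\}}w_S\prod_{i\in S}(l_i+2n_i).\]
The degree of this polynomial is at most the toric rank of $J$, for any curve with tree $T(\bn)$.
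\item The set of $\bn$ giving a fixed Tamagawa number, or a fixed reduction type, is the product of a finite set and a power of $\N$, up to reordering the coordinates.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $m$ is odd, two more idle steps add one odd and one branched component. If $m$ is even and $\nu$ is odd, they add two of each. At an even site they add two split or two inert components. So $n_{\rm br}-n_{\rm odd}$ does not depend on $\bn$.

Let $\mu_E$ be the multiplicity of $E$ in the special fibre. Give the edge $EE'$ of the dual tree of $\cZ$ the weight $\mu_E\mu_{E'}(E\cdot E')$. Form a graph $G$ by identifying all vertices that are not split and deleting loops. The special fibre has intersection $0$ with each component, so $(-\mu_{E_i}\mu_{E_j}E_i\cdot E_j)$ is the reduced Laplacian of $G$. By the matrix-tree theorem, the fraction in Proposition \ref{prop:tamagawa} is the weighted number of spanning trees of $G$ divided by $\prod d_i\mu_{E_i}^2$.

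Within a split run, every edge has weight $d\mu^2$ and every vertex contributes $d\mu^2$ to the denominator. A spanning tree omits at most one edge from each run, and $b_1(G)$ edges in all. This gives the formula, with degree at most $b_1(G)$.

A connected component of the split forest with $j$ neighbours contributes $j-1$ to $b_1(G)$. Both of its lifts to $\cY$ meet the preimage of each neighbour, which is irreducible over $k$. So it gives $j-1$ independent cycles in the dual graph of $\cY_k$. That graph is a quotient of the dual graph of $\cY_{\bar k}$, whose first Betti number is the toric rank.

(2) For Tamagawa numbers this follows from (1), since fixing $c$ bounds every variable that occurs in the formula.

Above a long run, $\cY_{\bar k}$ has chains of rational $(-2)$-curves of constant multiplicity. When $m$ is odd, we see them after contracting the $(-1)$-curves above the odd components. Increasing $n_i$ lengthens these chains and changes nothing else. Now contract to the minimal model. The first curve of a chain to be contracted is a $(-1)$-curve meeting a curve of the same multiplicity. It then meets nothing else, and the whole chain is contracted, whatever its length. So the type of $T(\bn)$ is the type of $T$ with the surviving chains lengthened. Fixing the type bounds the corresponding $n_i$ and leaves the others free.
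\end{proof}

\section{Character sums}\label{sec:sums}

\begin{nt}
For monic $A,B\in\F_Q[X]$ set $[A,B]=\chi\big(\prod_{A(\xi)=0}B(\xi)\big)$. This symbol is multiplicative in each entry, and it is symmetric when $\deg A\deg B$ is even.
\end{nt}

Consider a number $N$ from Proposition \ref{prop:product}. Write each sign condition as $(1\pm\text{sign})/2$ and expand. Use \eqref{eq:class}, together with $\chi(R(0))=[X,B]$ for $\lambda<1$. Then $N$ becomes a fixed rational combination of products, with one factor for each edge, of sums
\begin{equation}\label{eq:sum}
S=\sum_R\,[A,B]\,[A,X]^\alpha\,[X,B]^\beta,\qquad\alpha,\beta\in\{0,1\}.
\end{equation}
Here $R$ runs over the residual polynomials with the recorded unsigned data. The polynomial $B$ is the product of its factors of odd multiplicity, and $A$ is the product of a specified set of its factors of even multiplicity. If $\lambda=1$ then $\alpha=\beta=0$. On an odd component $A=1$ and $\alpha=0$.

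\subsection{Polynomial sums}
Let $D$ be monic and squarefree, and let $\psi_D=[\,\cdot\,,D]$. If $\deg D$ is $0$, $1$ or $2$, the sum of $\chi(D(\xi))$ over $\F_{Q^r}$ is $Q^r$, $0$ or $-1$. By induction on $r$, the number of irreducibles of degree $r$ with a given value of $\psi_D$ is then a polynomial in $Q$, depending only on the factorisation type of $D$. This proves the following.

\begin{itemize}
\item[$(*)$] Let $\deg D\le2$. Sum, over all tuples of distinct irreducibles of given degrees prime to $D$, the product of $\psi_D$ on specified entries. The result is a polynomial in $Q$, which depends on $D$ only through its factorisation type.
\end{itemize}

\begin{lem}\label{lem:polynomial}
The sum \eqref{eq:sum} is a polynomial in $Q$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item the components of $\cY_{\bar k}$ above the given component have genus $0$;
\item $n\le13$.
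\end{enumerate}
\end{lem}

\begin{proof}
Let $a=\deg A$ and $b=\deg B$. Multiplying all roots by a non-square shows that $S=0$ unless $ab+\alpha a+\beta b$ is even. Assume that it is. In case (a), either the component is odd or $b+\alpha\le2$. In case (b), if $\lambda<1$ then $2a+b\le\deg R\le6$.

Suppose $\alpha=\beta=1$. Then $a$ and $b$ are even. If $ab=0$, apply $(*)$ with $D=X$. Otherwise we are in case (b), with $a=b=2$ and $R=A^2B$. As $Y^2=XA(X)$ is an elliptic curve, the sum of $\psi_{XA}$ over all monic quadratics is $Q$. Removing the squares, we see that the sum over squarefree $B$ is the number of rational roots of $XA$. What is left is a sum of $[A,X]$, to which $(*)$ applies.

Suppose $\alpha\beta=0$. The summand is $[X^\beta A,X^\alpha B]$, and this symbol is symmetric. If $\lambda<1$, sum also over all translates, so that $0$ becomes one more variable rational point. This multiplies $S$ by $Q$. If one of the two entries has degree at most $2$, fix that entry and apply $(*)$. This settles case (a), and case (b) when $\lambda<1$.

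It remains to treat $\lambda=1$ and $a,b\ge3$, with $ab$ even. Let $H$ be the product of the multiple factors of $R$ not dividing $A$. Then
\[2a+b+2\deg H\le\deg R\le13,\]
so $a\in\{3,4\}$ and $\deg H\le1$. Fix $A$ and set $\sigma=\sum_{\xi\in\F_Q}\chi(A(\xi))$. The curve $Y^2=A(X)$ has genus $1$, so the $L$-function of $\psi_A$ is
\[L(U)=1+\sigma U+QU^2\qquad\text{or}\qquad L(U)=(1-U)\big(1+(\sigma+1)U+QU^2\big).\]
The component is even, so the simple factors of $R$ form an arbitrary squarefree polynomial of given degree prime to $AH$. The sum of $\psi_A$ over these is a coefficient of
\[L(U)(1-QU^2)\prod_{\fp\mid A}(1-U^{2\deg\fp})^{-1}\prod_{\fp\mid H}(1+\psi_A(\fp)U)^{-1}.\]
After summing over $H$ we get a polynomial in $Q$ and $\sigma$, of degree at most $2$ in $\sigma$. Finally, $\sum_A\sigma$ vanishes when $a=3$, by scaling. For $\sum_A\sigma$ with $a=4$, and for $\sum_A\sigma^2$, expand and sum over $A$ first. Then $(*)$ applies, with $D$ a product of one or two linear factors.
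\end{proof}

\subsection{The form $\eta(2z)^{12}$}
Now let $K=\Q_p$ and let $p$ vary. We identify two functions of $p$ that agree for all large primes. Let $\mathcal V$ be the $\overline\Q_2(p)$-span of the functions $p\mapsto\tr(\Fr_p\mid W)$. Here $\Fr_p$ is the geometric Frobenius, and $W$ runs over the irreducible $2$-adic representations of $\operatorname{Gal}(\overline\Q/\Q)$ ramified at finitely many primes. By Chebotarev's theorem and the independence of characters, representatives of these $W$ modulo Tate twists give a basis of $\mathcal V$.

The function $\gamma_p$ is the trace of one such representation. It has dimension $2$ and Hodge--Tate weights $0$ and $5$ (\cite{Del}, \cite{Rib}, \cite{Fal1}).

\begin{defn}
Let $\theta:\mathcal V\to\overline\Q_2(p)$ be the coordinate along $\gamma_p$.
\end{defn}

Thus $\theta$ vanishes on rational functions. The degree of a rational function means the order of its pole at $p=\infty$.

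\begin{lem}\label{lem:hodge}
For every tree $T$ we have $\Prob(T)\in\mathcal V$ and $\deg\theta(\Prob(T))\le-\codim T-5$.
\end{lem}

\begin{proof}
Split \eqref{eq:sum} according to the factorisation type of $R$. Let $\mathcal U$ be the space of ordered tuples of its distinct roots, and let $\varsigma$ be a permutation with the given cycle type. The fixed points of $\varsigma\Fr_p^d$ on $\mathcal U$ map onto the set of $R$, with fibres of constant size. The summand is $\chi$ of a $\varsigma$-invariant unit on $\mathcal U$. By the trace formula, the sum is a constant times the trace of $\varsigma\Fr_p^d$ on the anti-invariant part of $H_c^*$ of a double cover of $\mathcal U$. For large $p$ we may take this cohomology over $\overline\Q$.

Its constituents occur in the cohomology of smooth projective varieties of dimension at most $\dim\mathcal U$. So their Hodge--Tate weights lie in $[0,\dim\mathcal U]$, by \cite{Fal2}. Moreover, $\tr(\Fr_p^d\mid W)$ is the trace of $\Fr_p$ composed with a cyclic permutation on $W^{\otimes d}$. Decompose into eigenspaces for $\varsigma$ and for this permutation, and multiply over all edges and steps. We find that $\prod N$ is a combination, with constant coefficients, of traces of representations with weights in $[0,\sum d\varrho]$. The function $p^j\gamma_p$ can occur among them only if $j+5\le\sum d\varrho$.
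\end{proof}

For a monic squarefree cubic $B\in\F_p[X]$, let $\nu_B^+$ be the number of $\xi\in\F_p$ with $\chi(B(\xi))=1$.

\begin{lem}\label{lem:cubic}
For $h\ge6$, the function $\sum_B\binom{\nu_B^+}{h}$ has a non-zero image under $\theta$, of degree $h-4$.
\end{lem}

\begin{proof}
Let $r\in\{0,1,3\}$ be the number of rational roots of $B$, and let $\sigma=\sum_\xi\chi(B(\xi))$. Then $\nu_B^+=(p+\sigma-r)/2$. So the binomial coefficient is a combination of monomials $p^j\sigma^ir^l$ with $i+j+l\le h$. Those with $i$ odd sum to zero, by quadratic twisting.

Let $t_i(B)$ be the trace of Frobenius on the $i$-th symmetric power of $H^1$ of the curve $Y^2=B(X)$. Set $r_0=1$, $r_1=r$ and $r_2=r(r-1)$. These count the level structures for $\mathrm{SL}_2(\Z)$, for $\Gamma_0(2)$, and for $\Gamma(2)$, which is conjugate to $\Gamma_0(4)$. The Eichler--Shimura theory of \cite{Del} gives, for even $i\ge2$ and $l=0,1,2$,
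\[\sum_Br_l\,t_i(B)=-p(p-1)\Big(l+1+\tr\big(T_p\mid S_{i+2}(\Gamma_0(2^l))\big)\Big).\]
For $i=0$ the sum is a polynomial in $p$. The form $\eta(2z)^{12}$ spans $S_6(\Gamma_0(4))$, while $S_6(\Gamma_0(2))=0$. Hence $\theta$ sends the sum to $-p(p-1)$ if $(i,l)=(4,2)$, and to $0$ otherwise.

For $l\ge1$ we have $r^l=r_1+\frac{3^l-3}{6}r_2$. For $i$ even, $\sigma^i$ is $t_i$ plus a combination of the $p^jt_{i-2j}$ with $j\ge1$. So $p^j\sigma^ir^l$ contributes only if $i\ge4$ and $l\ge2$, and then in degree at most $j+i/2\le h-2-i/2$. The degree $h-4$ is reached only by $p^{h-6}\sigma^4r^2$. Its coefficient is $\big(2^h\,(h-6)!\,4!\,2!\big)^{-1}$, which is non-zero.
\end{proof}

When $h=6$, all the other spaces of cusp forms that occur are zero. This gives the formula in \S\ref{subsec:example}.

\section{Main result}

\subsection{Rationality}

\begin{proof}[Proof of Theorem \ref{thm:local}(1)--(3)]
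By \eqref{eq:family} and Proposition \ref{prop:family}, each quantity in the theorem is a finite sum
\begin{equation}\label{eq:finite}
\sum_{T\text{ reduced}}\Prob(T)\,r_T(q).
\end{equation}
Here $r_T$ is a rational function independent of $K$, obtained by summing geometric series or their derivatives.

For reduction types we may use unsigned trees. Their probabilities are Laurent polynomials in $q$ by Proposition \ref{prop:product}, which proves (1). The same proposition shows that the probability of any tree depends only on $q$, which proves (2). If $g\le6$, that probability is a Laurent polynomial in $q$ by Lemma \ref{lem:polynomial}(b), which proves (3).
\end{proof}

\subsection{Non-rationality}
Let $g\ge7$ and $h=g-1$, and let $\ell$ be an odd prime. Let $T_\ell$ be the tree in which the multiple roots of $\bar f$ are $h$ rational double roots, each of sign $+1$ and thickness $\ell$. By Example \ref{exa:node} it has $c=\ell^h$, and
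\[\Prob(T_\ell)=p^{-2h-3}\big((p-1)p^{-\ell}\big)^h\sum_B\binom{\nu_B^+}{h}.\]
Lemma \ref{lem:cubic} therefore gives
\begin{equation}\label{eq:mainterm}
\deg\theta(\Prob(T_\ell))=-h\ell-7.
\end{equation}

\begin{lem}\label{lem:isolate}
Let $\ell$ be large. If a tree $T\ne T_\ell$ has $c(T)=\ell^h$ and $\theta(\Prob(T))\ne0$, then $\codim T\ge h\ell+3$.
\end{lem}

\begin{proof}
Suppose that $\codim T\le h\ell+2$. As $\Prob(T)\ne0$, there is a curve $C$ with tree $T$ over some $\Q_p$. By Lemma \ref{lem:polynomial}(a), $\cY_{\bar k}$ has a component of positive genus. Let $\tau$ be the toric rank. By Proposition \ref{prop:family}(1) and \eqref{eq:family} we have $\ell^h=O(\ell^\tau)$, with a constant depending only on $g$. Hence $\tau\ge h$. The abelian and toric ranks are then $1$ and $g-1$. So $J$ is semistable, and so is $C$, by \cite{DM}.

Recall that a cluster $\s$ is a set of roots of $f$ cut out by a disc. We consider clusters with $|\s|\ge2$. The depth of $\s$ is the least valuation of a difference of its elements. Let $\delta_\s$ be its depth minus the depth of its parent, or simply its depth if $\s$ is the set of all roots. We use two facts on semistable curves from \cite[\S1]{DDMM}.
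\begin{enumerate}[label=(\roman*)]
\item The roots lie in an extension of ramification degree at most $2$, and each $\s$ is stable under inertia. So each $\s$ has a centre in $\Q_p^{nr}$. A cluster with $|\s|\ge3$ has integer depth. The criterion of \cite{DDMM} exempts a cluster with a child of size $2g$, but then the remaining root is rational and the depth is again an integer.
\item The order of $\Phi(\bar k)$ is the Gram determinant of $\tau$ vectors, indexed by the clusters of even size having a child of odd size (possibly a single root). The vector of $\s$ has squared length at most $2\sum\delta_{\s'}$, summed over the clusters $\s'\supseteq\s$ of even size.
\end{enumerate}
A cluster of size $m$ contains at most $m/2$ of the clusters in (ii). Indeed, each of them has two odd children, and descending through odd children assigns to it two roots of its own. Hadamard's inequality and the inequality of the means now give
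\[h\ell\le h\,|\Phi(\bar k)|^{1/h}\le\sum_{|\s|\text{ even}}|\s|\,\delta_\s.\]

Next we compute $\codim T$. The difference between $\deg R$ and the number of distinct roots of $R$ is the sum of $m-1$ over its multiple roots. Charging these terms to the children, we get
\[\codim T=\sum_{\text{sites}}d\Big(m-1+\kappa-\sum_s\deg R_s\Big).\]
By (i), over $\bar k$ a cluster $\s$ gives $\lfloor\delta_\s\rfloor$ sites with $m=|\s|$ and a single edge of slope $-1$. Each contributes $\binom{m+1}2-1$. If $\delta_\s\notin\Z$, then $m=2$ and there is one more site, with $\lambda=1/2$, which contributes $1$. Hence
\[\codim T=\sum_\s\Big(\tbinom{|\s|+1}2-1\Big)\delta_\s\ \ge\ h\ell+5\sum_{|\s|\ge3}\delta_\s.\]
The last sum is an integer, so it is zero. Thus all multiple roots of $\bar f$ are double.

The component of positive genus must then lie above $E_*$, so there are at most $h$ double roots. Each factor of $c$ in Example \ref{exa:node} is a power of $\ell$, and each thickness is at most $\codim T<\ell^2$. So there are exactly $h$ double roots, all rational, of sign $+1$ and thickness $\ell$. This means that $T=T_\ell$.
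\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}(4)]
Apply $\theta$ to \eqref{eq:finite} and expand in powers of $1/p$. This gives
\[\theta\big(\Prob_{\Q_p}(c=\ell^h)\big)=\sum_{c(T)=\ell^h}\theta(\Prob(T)).\]
By Lemmas \ref{lem:hodge} and \ref{lem:isolate}, every term with $T\ne T_\ell$ has degree at most $-h\ell-8$. So the sum is non-zero by \eqref{eq:mainterm}. Since $\theta$ vanishes on rational functions, the theorem follows.
\end{proof}

\subsection{Tamagawa products}
Let $\Delta=4\operatorname{disc}f$. We need the following consequence of \cite[Theorem 1.5]{BSW}. For each $\eta>0$ there is $\eta'>0$ such that, among the $f$ of height at most $H$, a proportion $O(H^{-\eta'})$ have $d^2\mid\Delta$ for some squarefree $d>H^\eta$.

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $\mu(r)$ be the density of the condition $r\mid\Delta$. It is multiplicative in $r$. For $j\ge2$,
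\[\mu(p^j)\ll\min\big(p^{-2},\,p^{-j/(n-1)}\big).\]
Indeed, for odd $p$ the condition $p^2\mid\Delta$ requires either $\deg\gcd(\bar f,\bar f')\ge2$ or a node of thickness at least $2$. The second bound holds because $\Delta$ is a polynomial of degree $n-1$ in $a_n$, with leading coefficient $\pm4n^n$.

Let $r(f)$ be the powerful part of $\Delta$. By Lemma \ref{lem:bound} we have $\Tam(f)\le W(r(f))$, where $W(r)=\prod_{p^j\|r}C_gj^g$. The bounds on $\mu$ give
\begin{equation}\label{eq:dominate}
\sum_{r\text{ powerful}}W(r)^s\mu(r)<\infty.
\end{equation}
Moreover $\Tam(f)\ll_\varepsilon H^\varepsilon$ for $f$ of height at most $H$. So we may discard any set whose proportion is bounded by a negative power of $H$.

Take $\eta=1/(4n)$. By \cite{BSW} we may discard the $f$ for which the radical of $r(f)$ exceeds $H^\eta$. If a remaining $f$ has $r(f)>H^{1/2}$, then $\Delta$ has a divisor in $(H^{1/2},H^{1/2+\eta}]$ with radical at most $H^\eta$. There are $O(H^{\eta+\varepsilon})$ such integers. Each divides $\Delta$ for a proportion $O(H^{-1/(2n-2)+\varepsilon})$ of the $f$. So we may discard these $f$ too.

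For $r\le H^{1/2}$, the proportion of $f$ with $r\mid\Delta$ is $O(\mu(r))$, uniformly in $H$. By \eqref{eq:dominate}, the $f$ with $r(f)>Y$ therefore contribute arbitrarily little to the average of $\Tam^s$ as $Y\to\infty$. The same is true for the product of the measures $\Prob_{\Q_p}$.

For fixed $r$, consider the conditions $r(f)=r$ and $\Tam(f)=M$. At any finite set of primes they are congruence conditions, by Lemma \ref{lem:bound}. The effect of the larger primes is controlled by the previous paragraph, with $s=0$. So these conditions have the density given by the product measure. Summing over $r$ and $M$, by dominated convergence, proves the theorem.
\end{proof}

\appendix
\section{Bounds at all primes}

\begin{lem}\label{lem:bound}
Let $p$ be any prime, let $f\in\Z_p[x]$ be monic and separable of degree $n$, and let $\Delta=4\operatorname{disc}f$. Then $c$ is locally constant in $f$. If $v(\Delta)\le1$ then $c=1$. Otherwise $c\le C_g\,v(\Delta)^g$, where $C_g\ge1$ depends only on $g$.
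\end{lem}

\begin{proof}
We have $\Delta\in(2f,f')$. So for $f_1$ close to $f$, Newton's method solves
\[f_1(x)=(1+\epsilon_1)^2f(x+\epsilon_2),\qquad\epsilon_1,\epsilon_2\in p\,\Z_p\langle x\rangle.\]
The two Weierstrass models then have isomorphic completed local rings at their singular points. Their special fibres are geometrically integral, also for $p=2$, because $n$ is odd. As in the proof of Proposition \ref{prop:tamagawa}, $\Phi$ is the cokernel of the intersection matrix of the exceptional curves of a resolution. This proves local constancy. If $v(\Delta)\le1$, then $p$ is odd and $c=1$ by Example \ref{exa:node}.

The curve $C$ becomes semistable over an extension $L$ of degree bounded in terms of $g$. By McCallum's theorem \cite[Theorem 1]{ELL}, the kernel of $\Phi\to\Phi_L$ is killed by $[L:\Q_p]$. The group $\Phi(\F_p)$ is a quotient of $J(\Q_p)$, so it is generated by $3g$ elements. Hence $c\le[L:\Q_p]^{3g}|\Phi_L|$.

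Consider the moduli map from $\{\Delta\ne0\}\subset\mathbb A^n_\Z$ to the coarse space $\overline M_{g,1}$, and take the closure of its graph. It is proper over $\mathbb A_\Z^n$. A multiple of the boundary of $\overline M_{g,1}$ is an effective Cartier divisor, and its pull-back to the closure is supported on $\{\Delta=0\}$. So it is bounded by a fixed multiple of $\operatorname{div}\Delta$. Therefore the thicknesses of the nodes of the stable model over $L$ have sum $O_g(v(\Delta))$. Finally, $|\Phi_L|$ is the number of spanning trees of a graph with that many edges and with first Betti number at most $g$. Thus $|\Phi_L|=O_g(v(\Delta)^g)$.
\end{proof}

\begin{thebibliography}{DDMM}
\bibitem[Ahl]{Ahl} S. Ahlgren, \emph{The points of a certain fivefold over finite fields and the twelfth power of the eta function}, Finite Fields Appl. 8 (2002).
\bibitem[AWY]{AWY} Asvin G, Y. Wei, J. Yin, \emph{A Chebotarev density theorem over local fields}, arXiv preprint (2022).
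\bibitem[Ber]{Ber} J. Bergstr\"om, \emph{Equivariant counts of points of the moduli spaces of pointed hyperelliptic curves}, Doc. Math. 14 (2009).
\bibitem[Bet]{Bet} L. A. Betts, \emph{Variation of Tamagawa numbers of Jacobians of hyperelliptic curves with semistable reduction}, arXiv:1808.05479.
\bibitem[BCFG]{BCFG} M. Bhargava, J. Cremona, T. Fisher, S. Gajovi\'c, \emph{The density of polynomials of degree $n$ over $\Z_p$ having exactly $r$ roots in $\Q_p$}, Proc. London Math. Soc. 124 (2022).
\bibitem[BSW]{BSW} M. Bhargava, A. Shankar, X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022).
\bibitem[Bir]{Bir} B. J. Birch, \emph{How the number of points of an elliptic curve over a fixed prime field varies}, J. London Math. Soc. 43 (1968).
\bibitem[BL]{BL} S. Bosch, Q. Liu, \emph{Rational points of the group of components of a N\'eron model}, Manuscripta Math. 98 (1999).
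\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.
\bibitem[CS]{CS} J. Cremona, M. Sadek, \emph{Local and global densities for Weierstrass models of elliptic curves}, Math. Res. Lett. 30 (2023).
\bibitem[DD]{DD} I. Del Corso, R. Dvornicich, \emph{Uniformity over primes of tamely ramified splittings}, Manuscripta Math. 101 (2000).
\bibitem[Del]{Del} P. Deligne, \emph{Formes modulaires et repr\'esentations $\ell$-adiques}, S\'eminaire Bourbaki, exp. 355 (1969).
\bibitem[DM]{DM} P. Deligne, D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Dok]{Dok} T. Dokchitser, \emph{Tamagawa number formula for Jacobians}, arXiv:2606.06713.
\bibitem[DDMM]{DDMM} T. Dokchitser, V. Dokchitser, C. Maistret, A. Morgan, \emph{Arithmetic of hyperelliptic curves over local fields}, Math. Ann. 385 (2023).
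\bibitem[ELL]{ELL} B. Edixhoven, Q. Liu, D. Lorenzini, \emph{The $p$-part of the group of components of a N\'eron model}, J. Algebraic Geom. 5 (1996).
\bibitem[Fal1]{Fal1} G. Faltings, \emph{Hodge--Tate structures and modular forms}, Math. Ann. 278 (1987).
\bibitem[Fal2]{Fal2} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988).
\bibitem[GOT]{GOT} M. Griffin, K. Ono, W.-L. Tsai, \emph{Tamagawa products of elliptic curves over $\Q$}, Q. J. Math. 72 (2021).
\bibitem[Mac]{Mac} S. MacLane, \emph{A construction for absolute values in polynomial rings}, Trans. Amer. Math. Soc. 40 (1936).
\bibitem[Mus]{Mus} S. Muselli, \emph{Regular models of hyperelliptic curves}, arXiv preprint (2022).
\bibitem[OS]{OS} A. Obus, P. Srinivasan, \emph{Conductor-discriminant inequality for hyperelliptic curves in odd residue characteristic}, Int. Math. Res. Not. (2024).
\bibitem[Rib]{Rib} K. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977.
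\end{thebibliography}

\end{document}
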